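\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of exact multiplicity]{A short proof of exact multiplicity and non-degeneracy of positive solutions for superlinear indefinite problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Dirichlet problem for $u''+(h^{+}(t)-\mu h^{-}(t))g(u)=0$, where $g$ is superlinear and $h$ has $m$ positive humps, each symmetric and unimodal. Feltrin and Troestler proved that for large $\mu$ there are exactly $2^{m}-1$ positive solutions, all non-degenerate. We give a short, self-contained proof. The solutions are the fixed points of a map that converges in $\mathcal{C}^{1}$ as $\mu\to+\infty$, so existence, local uniqueness and non-degeneracy follow together from the contraction principle. The weight need not have bounded variation. The same argument counts the solutions for humps of any shape, provided that the limit profiles are non-degenerate.
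\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This note is about the number of positive solutions of the boundary value problem
\begin{equation}\label{pb}
\begin{cases}
\, u''+\bigl(h^{+}(t)-\mu h^{-}(t)\bigr)g(u)=0,\\
\, u(a)=0=u(b),
\end{cases}
\end{equation}
where $h^{\pm}=\max\{\pm h,0\}$, the parameter $\mu>0$ is large, and $g$ is modelled on $u^{p}$ with $p>1$. Solutions belong to $W^{2,1}(a,b)$. A solution $u$ is \emph{positive} if $u>0$ on $(a,b)$, and \emph{non-degenerate} if the Dirichlet problem linearized at $u$ has only the zero solution.

Problems of this type are known as superlinear indefinite. G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GRLG} conjectured, for a related equation with a spectral parameter, that $m$ positive humps of the weight produce at least $2^{m}-1$ positive solutions; see \cite{FLS} for the proof and \cite{Sa} for recent developments. For \eqref{pb}, this lower bound was obtained by shooting for $m=2,3$ by Gaudenzi, Habets and Zanolin \cite{GHZ1,GHZ2}. Bonheure, Gomes and Habets \cite{BGH} treated the elliptic problem variationally, and Feltrin and Zanolin \cite{FZ} used degree theory to cover every $m$ and a general superlinear $g$.

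Feltrin and Troestler \cite{FT} then showed that the bound is attained whenever each hump is symmetric, unimodal and of bounded variation. Here is their model case. The general statement is Theorem~\ref{th-exact} below.

\begin{theorem}[Feltrin and Troestler]\label{th-model}
Take $[a,b]=[0,1]$, $g(u)=u^{p}$ with $p>1$, and $h(t)=\sin(k\pi t)$ with an integer $k\geq2$. Put $m=\lfloor (k+1)/2\rfloor$. For all large $\mu$, problem \eqref{pb} has exactly $2^{m}-1$ positive solutions, and all of them are non-degenerate.
\end{theorem}

As $\mu\to+\infty$, the solutions approach \emph{limit profiles}, which vanish where $h$ is negative and solve a Dirichlet problem on each hump. These profiles have corners and do not solve a differential equation on $[a,b]$, so it is not clear which equation should be perturbed. The proof in \cite{FT}, the only one we know of, takes existence and a priori bounds from \cite{FZ}. It then follows a solution $w$ of the linearized equation from one interval to the next, controlling the signs of $w$ and $w'$ and the size of $w/w'$ on three kinds of intervals. This requires refinements of Moroney's uniqueness theorem \cite{Mo}, which are obtained by differentiating the weight in the sense of measures.

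We use instead an equation that still makes sense at $\mu=\infty$. As is customary with monotone terms, we include the absorption in the operator to be inverted, and define $v=\Phi_{\mu}(u)$ by
\[
-v''+\mu h^{-}g(v)=h^{+}g(u),\qquad v(a)=0=v(b).
\]
An energy estimate shows that $\Phi_{\mu}$ converges to a map $\Phi_{\infty}$ whose fixed points are the limit profiles. The main observation is that, by superlinearity, \emph{$v$ is a supersolution of its own linearized equation}. Thus $v$ serves as a barrier for $\Phi_{\mu}'(u)$, and the derivatives converge as well (Proposition~\ref{prop-conv}). Counting the solutions becomes a regular perturbation problem, and all that we need from a single hump is its ordinary uniqueness and non-degeneracy.

No result of \cite{FT} or \cite{FZ} is used, and neither is degree theory. We rely only on textbook facts: the Cauchy problem for Carath\'eodory equations, minimization of convex functionals, the Fredholm alternative, the implicit function theorem and the contraction principle. The argument also removes the bounded variation assumption, and it gives the exact count under non-degeneracy of the limit profiles alone (Theorem~\ref{th-product}), as was expected in \cite[Section~4]{FT}.

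We now fix the hypotheses, which are those of \cite{FT}. The function $g\in\mathcal{C}^{1}([0,+\infty))$ always satisfies
\begin{gather}
g(0)=0,\qquad g(s)>0\quad\text{for } s>0, \tag{$g_{+}$}\label{g+}\\
s\,g'(s)>g(s)\quad\text{for } s>0, \tag{$g_{s}$}\label{gs}\\
g'(0)=0, \tag{$g_{0}$}\label{g0}\\
g(s)/s\to+\infty\quad\text{as } s\to+\infty. \tag{$g_{\infty}$}\label{ginf}
\end{gather}
We set $g(s)=0$ for $s<0$. Then $g\in\mathcal{C}^{1}(\R)$, $g'\geq0$, and $sg'(s)\geq g(s)$ on $\R$. The weight $h\in L^{1}(a,b)$ always satisfies the following condition.
\begin{enumerate}[leftmargin=32pt,label=$(h_{*})$]
\item\label{h*} There are points
$a=\tau_{0}\leq\sigma_{1}<\tau_{1}<\dots<\sigma_{m}<\tau_{m}\leq\sigma_{m+1}=b$, called \emph{nodes}, such that $h\geq0$ and $h\not\equiv0$ on each $I_{i}^{+}=[\sigma_{i},\tau_{i}]$, and $h\leq0$ on each $I_{i}^{-}=[\tau_{i},\sigma_{i+1}]$. Moreover, $h^{-}\not\equiv0$ on every neighborhood of a node lying in $(a,b)$.
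\end{enumerate}
The last requirement is the normalization of the nodes adopted in \cite[Section~3]{FT}: an interval adjacent to a hump on which $h$ vanishes is counted as part of that hump.

Section~\ref{sec-uniq} deals with a single hump. Section~\ref{sec-exact} contains the convergence result and the proof of the main theorem. Section~\ref{sec-ex} collects some examples and questions.

\section{Uniqueness}\label{sec-uniq}

Let $q\in L^{1}(-L,L)$ with $q\geq0$ and $q\not\equiv0$. We study the problem
\begin{equation}\label{pb-hump}
u''+q(t)g(u)=0,\qquad u(-L)=0=u(L).
\end{equation}
All solutions of the differential equation are concave. We begin with a standard a priori bound, in which no boundary condition is imposed.

\begin{lemma}\label{lem-bound}
There is $R>0$ such that $\max u<R$ for every non-negative solution of $u''+qg(u)=0$ on $[-L,L]$.
\end{lemma}

\begin{proof}
Let $M=\max u>0$ and $d(t)=(L-|t|)/(2L)$. Concavity gives $u\geq Md$. By Green's formula,
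\[
M\geq u(0)=\frac{u(-L)+u(L)}{2}+L\int_{-L}^{L}d\,q\,g(u)\dd t\geq L\int_{-L}^{L}d\,q\,g(Md)\dd t .
\]
By \eqref{ginf} and Fatou's lemma, the last integral divided by $M$ tends to $+\infty$ with $M$. Hence $M$ is bounded.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{qs}
q \text{ is even, and non-increasing on } (0,L]. \tag{$q_{s}$}
\end{equation}
In particular, $q>0$ near $0$. The next lemma is a symmetry result of Gidas--Ni--Nirenberg type \cite{GNN}; see \cite{Ko} and \cite[Lemma~2.8]{FT} for one-dimensional versions. We use the classical device of comparing the two sides of the graph at equal heights.

\begin{lemma}\label{lem-sym}
Every positive solution $u$ of \eqref{pb-hump} is even, and $u'<0$ on $(0,L]$.
\end{lemma}

\begin{proof}
By concavity, $u$ takes each value $s\in[0,\max u)$ at exactly two points $t_{-}(s)<t_{+}(s)$, and $u'(t_{-})>0>u'(t_{+})$. The functions $t_{\pm}$ are $\mathcal{C}^{1}$, so
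\[
D=t_{+}+t_{-}\qquad\text{and}\qquad E=u'(t_{+})^{2}-u'(t_{-})^{2}
\]
are locally absolutely continuous in $s$, with
\[
D'=\frac{1}{|u'(t_{-})|}-\frac{1}{|u'(t_{+})|},\qquad E'=2g(s)\bigl(q(t_{-})-q(t_{+})\bigr).
\]
Thus $D'$ has the sign of $E$. Since $|t_{+}|-|t_{-}|$ has the sign of $D$, condition \eqref{qs} gives $DE'\geq0$. Therefore
\[
(DE)'\geq D'E\geq0 .
\]
But $D(0)=0$, and $E\to0$ as $s\to\max u$, so $DE$ vanishes at both ends. It follows that $D'E\equiv0$, hence $D'\equiv0$ and $D\equiv0$. So $u$ is even, and $u'(t)=-\int_{0}^{t}qg(u)<0$ for $t\in(0,L]$.
\end{proof}

Next we consider the equation linearized at a positive solution $u$ of \eqref{pb-hump},
\begin{equation}\label{lin}
y''+q(t)g'(u)y=0 .
\end{equation}
As in \cite[Section~2]{FT}, we compare $y$ with $u'$, but we do so without differentiating $q$.

\begin{lemma}\label{lem-zero}
A nontrivial solution of \eqref{lin} has at most one zero in $[0,L]$.
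\end{lemma}

\begin{proof}
Otherwise we may suppose that $y>0$ between two zeros $\xi<\eta$ in $[0,L]$, so that $y'(\xi)>0>y'(\eta)$. Put $f=g(u)y$. The two differential equations give $(u'y')'=-qf'$. Hence, by Lemma~\ref{lem-sym} and Fubini's theorem,
\[
0>u'(\xi)y'(\xi)-u'(\eta)y'(\eta)=\int_{\xi}^{\eta}qf'\dd t=\int_{0}^{\infty}\Bigl(\int_{(\xi,\eta)\cap\{q>\lambda\}}f'\dd t\Bigr)\dd\lambda .
\]
By \eqref{qs}, the set $(\xi,\eta)\cap\{q>\lambda\}$ is empty or is an interval with left endpoint $\xi$. Since $f(\xi)=0$ and $f\geq0$ on $[\xi,\eta]$, each inner integral is non-negative, a contradiction.
\end{proof}

We conclude with the shooting argument of Kolodner and Coffman \cite{Kol,Co}. Under additional regularity of $q$, the uniqueness and non-degeneracy below are contained in \cite{Mo} and \cite[Section~2]{FT}.

\begin{theorem}\label{th-hump}
Under \eqref{qs}, problem \eqref{pb-hump} has exactly one positive solution, and this solution is non-degenerate.
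\end{theorem}

\begin{proof}
For $\alpha>0$, let $u_{\alpha}$ solve the differential equation with $u_{\alpha}(0)=\alpha$ and $u_{\alpha}'(0)=0$. It is even and concave, and $|u_{\alpha}''|\leq g(\alpha)q$, so it exists on $[-L,L]$. By Lemma~\ref{lem-sym}, the positive solutions of \eqref{pb-hump} correspond to the zeros of the $\mathcal{C}^{1}$ function $\varphi(\alpha)=u_{\alpha}(L)$. For small $\alpha$ we have $\varphi(\alpha)\geq\alpha-L\|q\|_{L^{1}}g(\alpha)>0$ by \eqref{g0}. For $\alpha\geq R$ we have $\varphi(\alpha)=\min u_{\alpha}<0$ by Lemma~\ref{lem-bound}. So $\varphi$ has a zero, and this zero is unique if $\varphi'<0$ wherever $\varphi=0$.

Let $\varphi(\alpha)=0$ and $u=u_{\alpha}$. Then $\varphi'(\alpha)=w(L)$, where $w$ solves \eqref{lin} with $w(0)=1$ and $w'(0)=0$. Integrating $(u'w-uw')'$, we find
\[
u'(L)w(L)=\int_{0}^{L}q\,\bigl(ug'(u)-g(u)\bigr)w\dd t .
\]
If $w\geq0$ on $[0,L]$, the left side is non-positive and the right side is positive by \eqref{gs}. Hence $w$ changes sign on $[0,L]$, and Lemma~\ref{lem-zero} gives $w(L)<0$.

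Finally, let $y$ solve \eqref{lin} with $y(\pm L)=0$. Comparing Cauchy data at $0$ gives $y(t)+y(-t)=2y(0)w(t)$. Taking $t=L$, we get $y(0)=0$. Thus $y\equiv0$ by Lemma~\ref{lem-zero}.
\end{proof}

\section{Exact multiplicity}\label{sec-exact}

We return to \eqref{pb} and work in $X=\mathcal{C}([a,b])$ with the maximum norm $\|\cdot\|$. For $f\in L^{1}(a,b)$, let $Kf$ be the solution of $-y''=f$ that vanishes at $a$ and $b$. Let $K_{\infty}f$ be the function that vanishes on every $I_{i}^{-}$ and solves $-y''=f$ on every $I_{i}^{+}$, with zero values at the nodes. Both operators $K,K_{\infty}\colon L^{1}(a,b)\to X$ are compact, by the Ascoli--Arzel\`a theorem. We also need the maximum principle: for $0\leq c\in L^{1}(a,b)$,
\begin{equation}\label{mp}
-y''+cy\geq0,\quad y(a)=0=y(b)\qquad\Longrightarrow\qquad y\geq0 .
\end{equation}
It holds because $y$ would be concave on any component of $\{y<0\}$.

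For $\mu>0$ and $u\in X$, let $\Phi_{\mu}(u)$ be the solution $v$ of
\begin{equation}\label{def-v}
-v''+\mu h^{-}g(v)=h^{+}g(u),\qquad v(a)=0=v(b).
\end{equation}
It exists and is unique: with $G(s)=\int_{0}^{s}g$, this is the Euler--Lagrange equation of the strictly convex, coercive functional $\int_{a}^{b}\bigl(\frac12v'^{2}+\mu h^{-}G(v)-h^{+}g(u)v\bigr)\dd t$ on $H^{1}_{0}(a,b)$. Also $v\geq0$, since $v$ is concave wherever it is negative.

Write \eqref{def-v} as $v+K\bigl(\mu h^{-}g(v)-h^{+}g(u)\bigr)=0$. The derivative of the left side with respect to $v$ is a compact perturbation of the identity. It is injective by \eqref{mp}, hence invertible. By the implicit function theorem, $\Phi_{\mu}\colon X\to X$ is $\mathcal{C}^{1}$, and $z=\Phi_{\mu}'(u)w$ is the solution of
\begin{equation}\label{def-z}
-z''+\mu h^{-}g'(v)z=h^{+}g'(u)w,\qquad z(a)=0=z(b).
\end{equation}

The fixed points of $\Phi_{\mu}$ are $0$ and the positive solutions of \eqref{pb}. Indeed, a non-negative solution with an interior zero has zero Cauchy data there and so vanishes identically. By \eqref{def-z}, a solution $u$ is non-degenerate if $\Id-\Phi_{\mu}'(u)$ is injective.

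The limit map is the compact $\mathcal{C}^{1}$ map
\[
\Phi_{\infty}(u)=K_{\infty}\bigl(h^{+}g(u)\bigr),\qquad\text{with}\quad\Phi_{\infty}'(u)w=K_{\infty}\bigl(h^{+}g'(u)w\bigr).
\]
Its fixed points are the functions that vanish on every $I_{i}^{-}$ and, on every $I_{i}^{+}$, are either zero or a positive solution of
\begin{equation}\label{pb-i}
u''+h^{+}(t)g(u)=0,\qquad u(\sigma_{i})=0=u(\tau_{i}).
\end{equation}

\begin{proposition}\label{prop-conv}
As $\mu\to+\infty$, we have $\Phi_{\mu}\to\Phi_{\infty}$ and $\Phi_{\mu}'\to\Phi_{\infty}'$ (in operator norm), uniformly on bounded subsets of $X$.
\end{proposition}

\begin{proof}
Let $\|u\|\leq R$ and $\|w\|\leq1$, and put $v=\Phi_{\mu}(u)$ and $z=\Phi_{\mu}'(u)w$. On each $I_{i}^{+}$, the differences $v-\Phi_{\infty}(u)$ and $z-\Phi_{\infty}'(u)w$ are affine. On each $I_{i}^{-}$, their absolute values are $v$ and $|z|$, which are convex by \eqref{def-v} and \eqref{def-z}. So both differences attain their norms at nodes. It is therefore enough to fix a node $t_{0}\in(a,b)$ and show that $v(t_{0})\to0$ and $z(t_{0})\to0$, uniformly in $u$ and $w$. Let $\eps>0$.

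\smallskip
\noindent\textit{Step 1. Estimate of $v$.}
Multiplying \eqref{def-v} by $v$, we obtain
\[
\|v'\|_{L^{2}}^{2}+\mu\int_{a}^{b}h^{-}g(v)v\dd t\leq A\|v'\|_{L^{2}},\qquad A=g(R)\|h\|_{L^{1}}\sqrt{b-a}.
\]
So both terms on the left are at most $A^{2}$. If $v(t_{0})\geq2\eps$, then $v\geq\eps$ on the interval $J=\{t\in[a,b]:|t-t_{0}|\leq\eps^{2}/A^{2}\}$, and hence $\mu\,\eps g(\eps)\int_{J}h^{-}\leq A^{2}$. Since $\int_{J}h^{-}>0$ by \ref{h*}, this is impossible for large $\mu$.

\smallskip
\noindent\textit{Step 2. Estimate of $z$.}
By \eqref{g0} and \eqref{g+}, there is $C_{\eps}>0$ such that $g'\leq\eps+C_{\eps}g$ on $[-R,R]$. Let $\mathcal{L}y=-y''+\mu h^{-}g'(v)y$ and $e=Kh^{+}\geq0$. Then $\mathcal{L}e\geq h^{+}$ and, because $g'(v)v\geq g(v)$, also $\mathcal{L}v\geq h^{+}g(u)$. Therefore
\[
\mathcal{L}(\eps e+C_{\eps}v)\geq h^{+}\bigl(\eps+C_{\eps}g(u)\bigr)\geq h^{+}g'(u)\geq|\mathcal{L}z| ,
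\]
and \eqref{mp} gives
\[
|z|\leq\eps e+C_{\eps}v .
\]
Neither $e$ nor $C_{\eps}$ depends on $\mu$, $u$ or $w$. By Step~1, $|z(t_{0})|\leq\eps(\|e\|+1)$ for large $\mu$, uniformly in $u$ and $w$.
\end{proof}

The count now follows by the usual perturbation argument. The shape of the humps plays no role in it.

\begin{theorem}\label{th-product}
Suppose that, for $i=1,\dots,m$, all positive solutions of \eqref{pb-i} are non-degenerate. Then their number $n_{i}$ is finite and, for all large $\mu$, problem \eqref{pb} has exactly
\[
(n_{1}+1)\cdots(n_{m}+1)-1
\]
positive solutions, all of them non-degenerate.
\end{theorem}

\begin{proof}
For $\mu\in(0,\infty]$, put $F_{\mu}=\Id-\Phi_{\mu}$. A zero of $F_{\mu}$ is convex on each $I_{i}^{-}$, and Lemma~\ref{lem-bound} applies to it on each $I_{i}^{+}$. Hence all zeros lie in an open ball $B\subset X$ that does not depend on $\mu$.

Let $U$ be a zero of $F_{\infty}$. An element of the kernel of $F_{\infty}'(U)$ vanishes on each $I_{i}^{-}$ and solves the linearization of \eqref{pb-i} on each $I_{i}^{+}$. It is therefore zero: by hypothesis on the humps where $U$ is positive, and by \eqref{g0} on the others. So $F_{\infty}'(U)$ has a bounded inverse $S_{U}$, by the Fredholm alternative. The zeros of $F_{\infty}$ are thus isolated, and they form a compact set because $\Phi_{\infty}$ is compact. Hence each $n_{i}$ is finite, and there are $\prod_{i}(n_{i}+1)$ zeros.

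Choose $\rho>0$ so small that the closed balls $B_{U}$ of radius $\rho$ around these zeros are disjoint, lie in $B$, and satisfy $\|\Id-S_{U}F_{\infty}'(u)\|\leq1/4$ for $u\in B_{U}$. By Proposition~\ref{prop-conv}, for large $\mu$,
\[
\|\Id-S_{U}F_{\mu}'(u)\|\leq\tfrac12\quad\text{for } u\in B_{U},\qquad\qquad\|S_{U}F_{\mu}(U)\|\leq\tfrac{\rho}{2}.
\]
Then $u\mapsto u-S_{U}F_{\mu}(u)$ is a contraction of $B_{U}$ into itself. So $F_{\mu}$ has exactly one zero in $B_{U}$, and $F_{\mu}'$ is invertible there.

On $B\setminus\bigcup_{U}B_{U}$, the function $\|F_{\infty}\|$ has a positive lower bound. Otherwise, compactness of $\Phi_{\infty}$ would give a zero of $F_{\infty}$ at distance at least $\rho$ from every $U$. By Proposition~\ref{prop-conv}, $F_{\mu}$ has no zero in this set for large $\mu$. Thus $F_{\mu}$ has exactly $\prod_{i}(n_{i}+1)$ zeros. One of them is $0$, and the others are the positive solutions of \eqref{pb}.
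\end{proof}

We arrive at the main result. It is \cite[Theorem~3.3]{FT} without the assumption that $h^{+}$ has bounded variation on each $I_{i}^{+}$.

\begin{theorem}\label{th-exact}
Assume that $g\in\mathcal{C}^{1}([0,+\infty))$ satisfies \eqref{g+}, \eqref{gs}, \eqref{g0} and \eqref{ginf}, and that $h\in L^{1}(a,b)$ satisfies \ref{h*}. Assume also that, up to null sets, $h^{+}$ is symmetric on each $I_{i}^{+}$ about the midpoint and non-decreasing on the left half. Then there is $\mu^{**}>0$ such that, whenever $\mu>\mu^{**}$, problem \eqref{pb} has exactly $2^{m}-1$ positive solutions, and all of them are non-degenerate.
\end{theorem}

\begin{proof}
After a translation, Theorem~\ref{th-hump} applies to each problem \eqref{pb-i}. So Theorem~\ref{th-product} applies with $n_{1}=\dots=n_{m}=1$.
\end{proof}

\section{Examples and open problems}\label{sec-ex}

The weight $\sin(k\pi t)$ has $\lfloor(k+1)/2\rfloor$ positive humps on $[0,1]$, all symmetric and unimodal, so Theorem~\ref{th-model} is a case of Theorem~\ref{th-exact}. The latter also allows unbounded humps, such as $h(t)=|t-\zeta_{i}|^{-1/2}$ on $I_{i}^{+}$, where $\zeta_{i}$ is the midpoint.

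Without unimodality, $n_{i}$ can exceed $1$, as shown by Moore and Nehari \cite{MN}. In \cite[Section~4]{FT}, seven branches of positive solutions are computed for $g(u)=u^{3}$ and the weight equal to $(t-1/4)^{2}$ on $[0,1/2)$ and to $-\sin(4\pi t)$ on $[1/2,1]$. Here $n_{2}=1$ by Theorem~\ref{th-hump}, and the computations in \cite{FT} suggest that the first hump carries exactly three positive solutions, all non-degenerate. We have not proved this last statement. If it holds, Theorem~\ref{th-product} gives exactly $4\cdot2-1=7$ positive solutions for large $\mu$.

Our argument is perturbative and does not locate the smallest admissible $\mu^{**}$. Nor does it address the question, raised in \cite{FT}, of uniqueness when $\mu$ is large and negative, since the term $\mu h^{-}g(v)$ in \eqref{def-v} then has the wrong monotonicity.

\end{document}
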